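\documentclass[11pt]{article}
\usepackage{a4wide,bm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\vv}[1]{{\mathbf{#1}}}
\newcommand{\nz}{\smallsetminus\{0\}}
\newcommand{\qqand}{\qquad\text{and}\qquad}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newenvironment{proof}{\noindent\textsc{Proof.}}{\hspace*{\fill}$\boxtimes$\par\medskip}

\begin{document}

\title{Simultaneous inhomogeneous extremality\\ of manifolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2007, Beresnevich \& Velani showed that a differentiable submanifold of
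$\R^n$ is extremal precisely when it is simultaneously inhomogeneously
extremal. We give a short proof of their theorem from first principles. It
rests on two elementary facts about points that obey a fixed homogeneous
Diophantine condition. The multiples of such a point quickly become dense
modulo one, and this bounds the inhomogeneous exponent from below. Two such
points with good inhomogeneous approximations of comparable height are either
far apart or very close, and this bounds the exponent from above. The second
argument shows that on any differentiable manifold, extremal or not, the
inhomogeneous exponent is at most the homogeneous one at almost every point.
\end{abstract}

\section{Introduction}

A basic question in metric number theory, going back to Mahler and Sprindzuk,
is whether a typical point of a submanifold of $\R^n$ can be approximated by
rational points any better than a typical point of $\R^n$. The question is
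best phrased in terms of exponents. For $\vv y\in\R^n$, write $|\vv y|$ for
the supremum norm and $\|\vv y\|$ for the distance from $\vv y$ to $\Z^n$ in
that norm. Given $\vv x,\bm\theta\in\R^n$, let
$$
w_0(\vv x,\bm\theta):=\sup\big\{w\ge0:\|q\vv x+\bm\theta\|<|q|^{-w}
\text{ for infinitely many }q\in\Z\nz\big\}
$$
and let $w_0(\vv x):=w_0(\vv x,\vv0)$.

Throughout, $\cM$ is a differentiable submanifold of $\R^n$ of dimension
$d\ge1$, and `almost all' refers to the Lebesgue measure $\mu$ induced on
$\cM$. We read `differentiable' as $C^1$, although the closing remark shows
that the derivatives need not be continuous. The manifold $\cM$ is called
\emph{extremal} if
$$
w_0(\vv x)=\frac1n\qquad\text{for almost all }\vv x\in\cM\,.
$$
The principal examples are the \emph{non-degenerate} manifolds, those for
which at almost every point the partial derivatives of a local
parameterisation, taken up to some finite order, span $\R^n$. Their
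extremality was conjectured by Sprindzuk and proved in \cite{KM}.

\bigskip

\noindent\textbf{Theorem A (Kleinbock \& Margulis)} {\it Every non-degenerate
submanifold of $\R^n$ is extremal.}

\bigskip

Following \cite{BV}, call $\cM$ \emph{simultaneously inhomogeneously
extremal} (SIE) if, for each $\bm\theta\in\R^n$,
$$
w_0(\vv x,\bm\theta)=\frac1n\qquad\text{for almost all }\vv x\in\cM\,.
$$
Our purpose is to give a simple proof of the main theorem of \cite{BV}.

\begin{theorem}[Beresnevich \& Velani]\label{t1}
A differentiable submanifold of $\R^n$ is extremal if and only if it is SIE.
\end{theorem}

\noindent The choice $\bm\theta=\vv0$ shows that an SIE manifold is extremal,
so only the other implication requires proof. Theorem~A plays no part in that
proof, but the two theorems together give the following statement, also
from \cite{BV}.

\bigskip

\noindent\textbf{Corollary A } {\it Every non-degenerate submanifold of
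$\R^n$ is SIE.}

\bigskip

The most direct proof of Theorem~\ref{t1} known to us is the original one.
There the lower bound for $w_0(\vv x,\bm\theta)$ is deduced from the
transference inequalities of Khintchine and of Bugeaud \& Laurent \cite{BL}.
For the upper bound, $\cM$ is sliced into curves by Fubini's theorem, and the
length of a curve inside a ball is estimated from above and from below. The
balls about shifted rational points are then sorted into `disjoint' and
`non-disjoint' ones, and the two resulting limsup sets are shown to be null by
different arguments. An abstract form of this method is developed in
\cite{BV2}. Ghosh \& Marnat \cite{GM} use it to show that, even for
non-extremal $\cM$, the exponent $w_0(\vv x,\bm\theta)$ is almost everywhere
at most the essential supremum of $w_0$ on $\cM$.

In those proofs the homogeneous hypothesis enters the upper bound at the end,
to dispose of the non-disjoint balls. We impose it at the start and with a
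fixed constant. The points that are well approximable at a given height then
form small, widely spaced clusters (Lemma~\ref{gap}), and a single application
of the Borel--Cantelli lemma gives the upper bound. No slicing, no lower
estimate of measure and no sorting of balls is needed. The lower bound is
obtained by comparing volumes on the torus (Lemma~\ref{dense}), so no
transference theorem is assumed either.

\medskip

\noindent{\em Remark. } Several ingredients have appeared before. Eliminating
$\bm\theta$ by subtracting two inhomogeneous inequalities is the arithmetic
step of \cite{BV}, and we retain it. The closest relative of Lemma~\ref{gap}
that we know is in \cite[\S7.4]{BRV}, where a homogeneous condition rules out
two nearby shifted rationals in a Cantor construction of inhomogeneously badly
approximable numbers. Counting approximations after discarding a set defined
by a homogeneous condition is also the strategy of the much deeper papers
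\cite{BY,BD}. Lemma~\ref{dense} is a version of the classical transference
theorem \cite[Chapter~V, Theorem~VI]{Cassels}, which goes back to Hlawka, and
it is pointed out in \cite{BV} that this theorem suffices for the lower bound.
We prove the lemma by a standard argument on generating sets in groups; see
\cite[Lemma~2.1]{Eberhard}.

\section{A transference inequality and the lower bound}

For $v>0$ and $0<c\le1$, let
$$
\cD(v,c):=\big\{\vv x\in\R^n:\|q\vv x\|\ge c\,|q|^{-v}\text{ for all }
q\in\Z\nz\big\}\,.
$$
The homogeneous exponent will be used only through the implication
\begin{equation}\label{e:type}
w_0(\vv x)<v\quad\Longrightarrow\quad\vv x\in\cD(v,c)\ \text{ for some
rational }c\in(0,1]\,.
\end{equation}
To see this, note that if $w_0(\vv x)<v$ then $\|q\vv x\|\ge|q|^{-v}$ for all
but finitely many $q\ne0$. None of the exceptions has $\|q\vv x\|=0$, since
all of its non-zero multiples would then be exceptions too. So any small
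enough $c$ will do.

\begin{lemma}\label{dense}
Let $\vv x\in\cD(v,c)$ and put $C:=3c^{-n}$. For every $Q\in\N$ and
$\vv z\in\R^n$ there is an integer $q$ such that
$$
|q|\le C\,Q^{nv}\qqand\|q\vv x-\vv z\|\le C\,Q^{(n-1)v-1}\,.
$$
\end{lemma}

\begin{proof}
Put $\delta:=c\,Q^{-v}$. In the torus $\T^n=\R^n/\Z^n$, consider the symmetric
neighbourhood of zero
$$
A:=\{q\vv x+\vv y:\ q\in\Z,\ |q|\le Q,\ |\vv y|<\delta/2\}\,.
$$
As $\vv x\in\cD(v,c)$, the open cubes of side $\delta$ centred at
$\vv x,2\vv x,\dots,Q\vv x$ are disjoint in $\T^n$. Hence $A$ has volume at
least $Q\delta^n$.

Since $\vv z/m\in A$ for large $m\in\N$, we can write
$\vv z=\vv a_1+\dots+\vv a_k$ in $\T^n$ with every $\vv a_i\in A$. Do so with
$k$ minimal, and let $\vv s_j:=\vv a_1+\dots+\vv a_j$ for $0\le j\le k$. The
translates
$$
\vv s_0+A,\quad\vv s_3+A,\quad\vv s_6+A,\quad\dots
$$
are disjoint. Indeed, if two of them met, then a sum of three or more
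consecutive $\vv a_i$ would lie in $A-A=A+A$ and could be replaced by two
terms. There are more than $k/3$ of these translates and $\T^n$ has volume
one, so
$$
k\le\frac3{Q\delta^n}=C\,Q^{nv-1}\,.
$$
Adding up the $\vv a_i$ gives an integer $q$ with $|q|\le kQ$ and
$\|q\vv x-\vv z\|\le k\delta\le kQ^{-v}$, as required.
\end{proof}

\begin{corollary}\label{lower}
If $w_0(\vv x)=1/n$, then $w_0(\vv x,\bm\theta)\ge1/n$ for every
$\bm\theta\in\R^n$.
\end{corollary}

\begin{proof}
Take $v>1/n$ with $(n-1)v<1$ and put
$$
\kappa:=\frac{1-(n-1)v}{nv}>0\,.
$$
By (\ref{e:type}), $\vv x$ lies in some $\cD(v,c)$. Given $Q\in\N$, let
$N:=\lceil CQ^{nv}\rceil$ and apply Lemma~\ref{dense} with
$\vv z=-\bm\theta-2N\vv x$. The integer $m:=q+2N$ satisfies
$$
N\le m\le3N\qqand\|m\vv x+\bm\theta\|\le C\,Q^{-nv\kappa}\ll m^{-\kappa}\,,
$$
where the implied constant is independent of $Q$. Since $m\to\infty$ with $Q$,
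it follows that $w_0(\vv x,\bm\theta)\ge\kappa$. Finally, $\kappa\to1/n$ as
$v\to1/n$.
\end{proof}

If $\cM$ is extremal, Corollary~\ref{lower} applies at almost every point of
$\cM$. Theorem~\ref{t1} is therefore a consequence of the following upper
bound, which does not assume extremality.

\bigskip

\noindent\textbf{Theorem \ref{t1}*} {\it For any differentiable submanifold
$\cM$ of $\R^n$ and any $\bm\theta\in\R^n$,
$$
w_0(\vv x,\bm\theta)\le w_0(\vv x)\qquad\text{for almost all }\vv x\in\cM\,.
$$}

\noindent{\em Remark. } The definition of extremality in \cite{BV} also asks
that $w_{n-1}(\vv x)=n$ almost everywhere. Here $w_{n-1}(\vv x)$ is the
supremum of those $w$ for which $\|\vv b\cdot\vv x\|<|\vv b|^{-w}$ has
infinitely many solutions $\vv b\in\Z^n\nz$. The two definitions agree,
because $w_0(\vv x)=1/n$ implies $w_{n-1}(\vv x)=n$. This case of Khintchine's
transference principle can also be read off from Lemma~\ref{dense}. With $v$,
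$\kappa$ and $C$ as above, choose $\vv z$ so that $\vv b\cdot\vv z=1/2$. Then
$$
\tfrac12\le|q|\,\|\vv b\cdot\vv x\|+n|\vv b|\,\|q\vv x-\vv z\|
\le C\,Q^{nv}\|\vv b\cdot\vv x\|+nC|\vv b|\,Q^{-nv\kappa}\,.
$$
The least $Q\in\N$ that makes the last term at most $1/4$ yields
$\|\vv b\cdot\vv x\|\gg|\vv b|^{-1/\kappa}$. Letting $v\to1/n$ gives
$w_{n-1}(\vv x)\le n$, and the reverse inequality is Dirichlet's theorem.

\section{Proof of Theorem \ref{t1}*}

Fix $\bm\theta\in\R^n$. For the moment, fix also $0<v<w$ and $0<c\le1$. For
$Q\in\N$, consider the Borel set
$$
\cE_Q:=\big\{\vv x\in\cD(v,c):\ \|q\vv x+\bm\theta\|<Q^{-w}\text{ for some }
q\in\Z\text{ with }Q\le|q|<2Q\big\}\,.
$$

\subsection{An auxiliary lemma}

The following lemma says that a whole range of distances is missing from
$\cE_Q$. It makes no reference to $\cM$.

\begin{lemma}\label{gap}
For all sufficiently large $Q$ and all $\vv x,\vv x'\in\cE_Q$,
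$$
|\vv x-\vv x'|\le c\,(4Q)^{-1-v}\quad\Longrightarrow\quad
|\vv x-\vv x'|<2\,Q^{-1-w}\,.
$$
\end{lemma}

\begin{proof}
Put $\delta:=c\,(4Q)^{-v}$. As $w>v$, we may assume that $2Q^{-w}\le\delta/2$.
Let $q$ and $q'$ be integers associated with $\vv x$ and $\vv x'$ by the
definition of $\cE_Q$, and let $\vv y:=q'(\vv x-\vv x')$. By hypothesis,
$|\vv y|\le\delta/2$. Moreover,
\begin{equation}\label{e:diff}
\|(q-q')\vv x+\vv y\|=\|(q\vv x+\bm\theta)-(q'\vv x'+\bm\theta)\|<2\,Q^{-w}\,.
\end{equation}
Hence $\|(q-q')\vv x\|<\delta$. Since $\vv x\in\cD(v,c)$ and $|q-q'|<4Q$, this
forces $q=q'$. Now (\ref{e:diff}) reads $\|\vv y\|<2Q^{-w}$, and
$\|\vv y\|=|\vv y|$ because $|\vv y|\le1/2$. Dividing by $|q'|\ge Q$ gives the
result.
\end{proof}

\subsection{The conclusion}

The manifold $\cM$ is a countable union of patches, each of which is, after a
permutation of coordinates, the graph of a Lipschitz map over a closed cube in
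$\R^d$. Such a patch $\cP$ has the following two properties for $0<r\le1$,
with implied constants depending only on $\cP$.
\begin{itemize}
\item[(i)] $\cP$ is a union of $O(r^{-d})$ sets of diameter at most $r$.
\item[(ii)] Any subset of $\cP$ of diameter at most $r$ has outer measure
$O(r^d)$.
\end{itemize}
For (i), subdivide the cube. For (ii), note that the subset lies over a cube
of side $r$.

Let $Q$ be large and use (i) to cut $\cP$ into $O(Q^{d(1+v)})$ pieces of
diameter at most $c\,(4Q)^{-1-v}$. By Lemma~\ref{gap}, each piece meets
$\cE_Q$ in a set of diameter at most $2Q^{-1-w}$. Therefore, by (ii),
$$
\mu(\cE_Q\cap\cP)\ \ll\ Q^{d(1+v)}\,Q^{-d(1+w)}\ =\ Q^{-d(w-v)}\,,
$$
where the implied constant is independent of $Q$. The right hand side is
summable over $Q=2^t$. Applying the Borel--Cantelli lemma on each patch, we
find that the set
$$
\Lambda(v,w,c):=\{\vv x\in\cM:\ \vv x\in\cE_{2^t}\text{ for infinitely many }
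t\in\N\}
$$
has measure zero.

Now suppose that $\vv x\in\cM$ and $w_0(\vv x)<w_0(\vv x,\bm\theta)$. Choose
rationals $v$ and $w$ with
$$
w_0(\vv x)<v<w<w_0(\vv x,\bm\theta)\,.
$$
By (\ref{e:type}), $\vv x\in\cD(v,c)$ for some rational $c$. Infinitely many
$q$ satisfy $\|q\vv x+\bm\theta\|<|q|^{-w}$, and each of them places $\vv x$
in the set $\cE_{2^t}$ for which $2^t\le|q|<2^{t+1}$. Thus $\vv x$ belongs to
one of the countably many null sets $\Lambda(v,w,c)$ with $v,w,c$ rational.
This proves Theorem~\ref{t1}*, and with it Theorem~\ref{t1}.
\hspace*{\fill}$\boxtimes$

\bigskip

\noindent{\em Remark. } The same covers give more. The sum of the $s$-th
powers of the diameters of the sets covering $\cE_Q\cap\cP$ is
$O(Q^{d(1+v)-s(1+w)})$, and this is summable over $Q=2^t$ once
$s>d(1+v)/(1+w)$. Hence, for all $0<v<w$, we have the Hausdorff dimension
bound
$$
\dim\big\{\vv x\in\cM:\ w_0(\vv x)<v,\ \ w_0(\vv x,\bm\theta)>w\big\}\ \le\
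d\,\frac{1+v}{1+w}\ <\ d\,.
$$
Property (ii) is not used here. So this bound holds on any countable union of
sets with property~(i), and so do Theorems~\ref{t1} and \ref{t1}* with $\mu$
taken to be $d$-dimensional Hausdorff measure. An example is the image of an
open set $U\subset\R^d$ under a map $\vv f$ that is merely differentiable at
each point. Indeed, $U$ is the union over $m\in\N$ of the sets
$$
U_m:=\big\{\vv u\in U:\ |\vv u|\le m,\ \
|\vv f(\vv u')-\vv f(\vv u)|\le m|\vv u'-\vv u|\text{ for all }\vv u'\in U
\text{ with }|\vv u'-\vv u|\le\tfrac1m\big\}\,,
$$
and cutting $[-m,m]^d$ into cubes of side at most $r/m$ shows that
$\vv f(U_m)$ has property~(i).

\end{document}
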